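# The Most General Third Order Scalar-Tensor Field Theory in a Four-Dimensional Space

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

I determine all scalar-tensor Euler-Lagrange equations in four dimensions which are of at most third order in the metric tensor and the scalar field. The Lagrangian may have any order, and is not assumed to be a scalar density. Wherever the gradient of the scalar field is not null, every such system comes from an explicit second order Lagrangian containing eighteen arbitrary functions of two variables. The field equations determine these functions up to one additive constant. This solves a problem posed by Horndeski in 2016. His classes of Lagrangians generate exactly those equations which are linear in the third derivatives, and one class is redundant. Four further classes, all of odd parity, yield equations which are quadratic in the third derivatives. The conformally invariant theories are also determined.

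**Section 1: Introduction**

In 1974 Horndeski [1] found all second order scalar-tensor Euler-Lagrange (EL) equations in a 4-space. They are generated by four Lagrangians, each containing an arbitrary function of $\varphi$ and $\rho:=g^{ab}\varphi_a\varphi_b$. It was later recognized that third order equations need not bring extra degrees of freedom [2], [3]. This led Horndeski [4] to assemble eleven classes of Lagrangians with third order equations, several of them by disformally transforming the Gauss-Bonnet and Pontrjagin densities. He asked whether the eleven are independent, and posed the problem of finding all third order scalar-tensor EL equations.

Several related results are known. Ezquiaga, García-Bellido and Zumalacárregui [5] obtained ten distinct Lagrangians from an ansatz built with differential forms. Horndeski [6] classified the conformally invariant theories which are regular for a flat metric and constant $\varphi$. When there is no scalar field, Lovelock [7] found a Lagrangian cubic in the curvature whose equations are of third order (see also [8]). Navarro and Navarro [9] have proved that in a 4-space it supplies the only third order addition to Einstein's equations. Fox, Navarro and Navarro [10] have settled the pure metric problem in every dimension. None of these works determines the general third order theory of a metric and a scalar field, and that is the purpose of this paper.

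I shall use the notation of [4]. Thus $\varphi_a,\varphi_{ab},\dots$ are covariant derivatives, $\rho_a:=\rho_{,a}$, and $\varepsilon^{abcd}$ is the Levi-Civita density. The space is oriented, and the signature is arbitrary but fixed. Let $I$ and $J$ be open intervals with $0\notin J$. Concomitants are smooth functions of $g_{ab}$, $\varphi$ and finitely many of their derivatives. They are defined whenever $\varphi\in I$ and $\rho\in J$, and are tensorial under coordinate changes with positive Jacobian.

I write $E(L)=(A^{ab},B)$ when $\delta L=A^{ab}\delta g_{ab}+B\,\delta\varphi$ up to a divergence. A *theory* is a pair $\mathcal T=(A^{ab},B)$ of tensor density concomitants which locally equals $E(L)$ for some Lagrangian $L$. It is *third order* if it contains no derivative of order greater than three.

To state the result, I define seven vector densities:

$$\begin{aligned}
V_1^a&:=g^{1/2}\varphi^a, & V_2^a&:=g^{1/2}\delta^{ab}_{rs}\,\varphi^r\varphi^s_b,\\
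V_3^a&:=g^{1/2}\delta^{abc}_{rst}\,\varphi^r\varphi^s_b\varphi^t_c, & V_4^a&:=g^{1/2}\delta^{abcd}_{rstu}\,\varphi^r\varphi^s_b\varphi^t_c\varphi^u_d,\\
V_5^a&:=g^{1/2}\delta^{abc}_{rst}\,\varphi^rR^{st}{}_{bc}, & V_6^a&:=g^{1/2}\delta^{abcd}_{rstu}\,\varphi^r\varphi^s_bR^{tu}{}_{cd},\\
V_7^a&:=\varepsilon^{abcd}\varphi^p\varphi^q_bR_{pqcd}.
\end{aligned}\qquad\text{Eq.1.1}$$

With ${}^*R^{ab}{}_{pq}:=\tfrac12g^{-1/2}\varepsilon^{abcd}R_{cdpq}$, I also set

$$P:=\varepsilon^{abcd}R^{pq}{}_{ab}R_{pqcd},\qquad Q:=\varepsilon^{abcd}\varphi^p_a\varphi^q_bR_{pqcd},\qquad Z^{abcd}:=\varepsilon^{pqrs}\,{}^*R^{ab}{}_{pq}\,{}^*R^{cd}{}_{rs}.\qquad\text{Eq.1.2}$$

**Theorem:** In a 4-space, the third order scalar-tensor theories are precisely the $E(L)$ with

$$\begin{aligned}
L={}&\sum_{j=1}^{7}a_jV_j^a\rho_a+\sum_{j=1,3,4,5,7}b_jV_j^a\varphi_a+c_1P+c_2Q\\
&+Z^{abcd}\big(f_1R_{abcd}+f_2\,\varphi_{ac}\varphi_{bd}+f_3\,\varphi_{ac}g_{bd}+f_4\,\varphi_{ac}\varphi_b\varphi_d\big),
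\end{aligned}\qquad\text{Eq.1.3}$$

where the eighteen coefficients are smooth functions of $(\varphi,\rho)\in I\times J$. The theory determines these functions uniquely, except that a constant may be added to $c_1$.

The density $Z^{abcd}R_{abcd}$ is a multiple of Lovelock's cubic. I have not found the Lagrangians with coefficients $f_2$, $f_3$ and $f_4$ in the literature. The terms with coefficients $a_1,\dots,a_6,b_1,b_3,b_4,b_5$ have even parity, and the other eight have odd parity. So the theories of even parity involve exactly ten functions, which agrees with the number found within the ansatz of [5].

**Corollary 1.1:** A third order theory is at most quadratic in the third derivatives. It is at most linear in them if and only if $f_1=f_2=f_3=f_4=0$. These linear theories are exactly those generated by the four classes of [1] and the eleven classes of [4]. The class $L_{GBD1}$ of [4] can be omitted.

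**Corollary 1.2:** A third order theory is conformally invariant, *i.e.*, $g_{ab}A^{ab}=0$, if and only if it is generated by

$$k(\varphi)\,g^{1/2}\rho^2+j(\varphi)\,P+l(\varphi)\,\rho^{-1}V_7^a\varphi_a.\qquad\text{Eq.1.4}$$

The three terms in Eq.1.4 were found in [4]. Corollary 1.2 removes the regularity assumption at $\rho=0$ from the third order classification in [6], where that assumption excludes the last term.

In Section 2, I show that third order field equations are polynomial in the higher derivatives. Section 3 produces a second order Lagrangian for them, and Section 4 classifies such Lagrangians. In Section 5 the divergences are removed, which completes the proof of the Theorem. The corollaries are proved in Section 6.

**Section 2: The Algebraic Form of the Field Equations**

Let $u^\alpha$ denote the eleven components of $(g_{ab},\varphi)$ in a chart, and let $\mathcal T_\alpha$ denote the components of a third order theory. The only consequence of variationality needed in this section is the Helmholtz condition, which says that the linearization of $\mathcal T_\alpha$ is formally self-adjoint. The practice of replacing derivatives by covectors in such arguments goes back at least to [11] and [12].

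**Proposition 2.1:** A third order theory is a polynomial in the second and third derivatives of the fields. Its degree in the third derivatives is at most two.

**Proof:** For a covector $p$ and an array $w=(w^\alpha)$, let

$$\partial(p,w):=\sum_I p_I\,w^\alpha\frac{\partial}{\partial u^\alpha_I},$$

where $I$ runs over all multi-indices and $p_I$ is the corresponding monomial. If $D_i$ is the total derivative, then $\partial(p,w)D_i=(D_i+p_i)\partial(p,w)$. Define

$$S(w_0;p_1,w_1;\dots;p_k,w_k):=\partial(p_1,w_1)\cdots\partial(p_k,w_k)\,(w_0^\alpha\mathcal T_\alpha).$$

This is symmetric in the pairs $(p_j,w_j)$, and has degree at most three in each $p_j$.

For $k=1$ the Helmholtz condition reads $S(w_0;p_1,w_1)=S(w_1;-p_1-D,w_0)$, where $D$ acts on the coefficients. Apply the remaining operators $\partial(p_j,w_j)$ to this identity. Let $d$ be the largest total degree in $p_1,\dots,p_k$ which occurs in $S$, for any $w$'s and any field values. Let $S^d$ be the part of degree $d$. The terms containing $D$ have lower degree, and so

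$$S^d(w_0;p_1,w_1;p_2,w_2;\dots)=S^d(w_1;p_0,w_0;p_2,w_2;\dots),\qquad p_0:=-\sum_{j=1}^k p_j.\qquad\text{Eq.2.1}$$

Fix a covector $q$, and put $x_j:=q\cdot\partial/\partial p_j$. The shift $p_1\to p_1+sq$, $p_2\to p_2-sq$ leaves $p_0$ fixed. By Eq.2.1, it changes $S^d$ by a polynomial of degree at most three in $s$. Thus

$$x_i^4S^d=0,\qquad (x_i-x_j)^4S^d=0.\qquad\text{Eq.2.2}$$

So $S^d$ is annihilated by $2x_i^3x_j-3x_i^2x_j^2+2x_ix_j^3$. Multiplying this operator by $x_i$, and then by $x_j$, gives two independent relations between $x_i^3x_j^2S^d$ and $x_i^2x_j^3S^d$. Both therefore vanish. Multiplying the operator by $x_l^2$ now gives

$$x_i^2x_j^2x_l^2S^d=0\qquad(i,j,l\ \text{distinct}).\qquad\text{Eq.2.3}$$

Take $k=42$, and suppose that $d\ge2k$. Since each $p_j$ has degree at most three, a monomial of $S^d$ has degree at least two in at least 21 of the $p_j$. Choose ten covectors whose squares span the symmetric tensors. Then some product of 21 operators $(q_j\cdot\partial/\partial p_j)^2$, with distinct $j$ and with each $q_j$ among these ten, does not annihilate $S^d$. Three of the $q_j$ must coincide, which contradicts Eq.2.3.

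Hence $d<2k$. A $k$-fold derivative of $\mathcal T_\alpha$ with respect to second and third derivatives of the fields is a coefficient of $S$ of degree at least $2k$. All of these therefore vanish, which proves polynomiality.

Now take $k=3$, and suppose that $d=9$. Then $S^9$ is cubic in each $p_j$. Separating degrees in Eq.2.2 gives $x_i^3x_jS^9=0$. This says that $S^9$ is unchanged by $p_j\to p_j+sp_i$, and hence by every unimodular change of $p_1,p_2,p_3$. Being odd in each $p_j$, it changes sign when two of them are interchanged, or when $p_1$ is replaced by $p_0$. The symmetry of $S$ and Eq.2.1 then show that $S^9$ is alternating in $w_0,\dots,w_3$.

Third derivatives of $g_{ab}$ enter $\mathcal T$ only through the covariant derivative of the curvature. So $S^9$ vanishes when $w_1$ is a metric variation $p_{1(a}\xi_{b)}$. By unimodular invariance, $p_1$ can be replaced here by any covector in the span of $p_1,p_2,p_3$. For independent $p_j$, these variations fill nine of the eleven dimensions. Thus $S^9$ is an alternating 4-form on a two-dimensional space, and must vanish. (For a pure metric, such alternating forms appear in Lemma 4.1 of [9].) Since the coefficients of degree nine are the threefold derivatives with respect to third derivatives, the proof is complete. ∎

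I shall call a concomitant *polynomial* if it is a polynomial in the tensors $\nabla^jR$ and $\nabla^{j+2}\varphi$, $j\ge0$, with coefficients depending smoothly on $g_{ab}$, $\varphi$ and $\varphi_a$. I give both $\nabla^jR$ and $\nabla^{j+2}\varphi$ the *weight* $j$. On passing to normal coordinates, Proposition 2.1 says that a third order theory is polynomial and has weight at most two.

**Section 3: Existence of a Second Order Lagrangian**

We first need a Lagrangian which is a scalar density. The example of the Cotton tensor in a 3-space shows that this requires proof.

**Lemma 3.1:** Every polynomial theory, of any order, is $E(L)$ for a polynomial scalar density $L$.

**Proof:** Call a theory *good* if it has such a Lagrangian. Let $u\mapsto u_s=(g_s,\varphi_s)$ be a family of covariant substitutions. Let $\mathcal T_s$ be the theory obtained by making the substitution in a local Lagrangian of $\mathcal T$. Since $d/ds$ commutes with $E$,

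$$\frac{d\mathcal T_s}{ds}=E\Big(A^{ab}[u_s]\,\frac{d(g_s)_{ab}}{ds}+B[u_s]\,\frac{d\varphi_s}{ds}\Big).\qquad\text{Eq.3.1}$$

For the substitutions below, the Lagrangian on the right is a polynomial scalar density. In particular, suppose that the $u_s$ form a group, and that $\mathcal T_s$ is a finite sum $\sum e^{cs}\mathcal T^{(c)}$. Then each $\mathcal T^{(c)}$ is a theory, and it is good when $c\ne0$.

I subtract good theories from $\mathcal T$ in four steps. Each step preserves what the earlier ones have achieved.

(i) The substitution $\varphi\mapsto\varphi+s$ gives $\partial\mathcal T/\partial\varphi=E(B)$. After subtracting $E(\int B\,d\varphi)$, where only the coefficients of $B$ are integrated, we may assume that $\mathcal T$ does not contain the undifferentiated $\varphi$.

(ii) The group $(g,\varphi)\mapsto(e^{2s}g,e^s\varphi)$ fixes $\rho$, and multiplies each monomial by a power of $e^s$. So we may assume that $\mathcal T$ is invariant under it.

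(iii) Fix $\rho_0\in J$, let $\rho_s:=\rho_0+s(\rho-\rho_0)$, and put $g_s:=g+(\rho_s^{-1}-\rho^{-1})\,d\varphi\otimes d\varphi$. The value of $\rho$ for $g_s$ is $\rho_s\in J$. Integrating Eq.3.1 over $0\le s\le1$ shows that we may replace $\mathcal T=\mathcal T_1$ by $\mathcal T_0$.

(iv) The group $g\mapsto e^{2s}g+(1-e^{2s})\rho^{-1}d\varphi\otimes d\varphi$ rescales the metric of the level surfaces of $\varphi$. It turns $\mathcal T$ into a Laurent polynomial in $e^s$. So we may assume that $\mathcal T$ is invariant under this group too.

I claim that what remains is zero. Use $t=\varphi$ as a coordinate, and write

$$g=\nu N^2dt^2+\gamma_{ij}(dx^i+N^idt)(dx^j+N^jdt),\qquad N=|\rho|^{-1/2},\quad\nu=\operatorname{sign}\rho.\qquad\text{Eq.3.2}$$

By (iii), the EL expression for $N$ vanishes. By (i) and (iii), the EL expressions $\mathcal A^{ij}$ and $\mathcal A_i$ for $\gamma_{ij}$ and $N^i$ contain neither $t$ nor $N$. By (ii) and (iv), the theory is invariant under separate rescalings of $t$ and $\gamma_{ij}$.

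Count $N^i\partial_i$ as a time derivative. These invariances say that $\mathcal A^{ij}$ contains one time derivative and three spatial derivatives, while $\mathcal A_i$ contains four spatial derivatives and no time derivative. Covariance under time dependent changes of the $x^i$ then gives

$$\mathcal A^{ij}=\mathcal D^{ijkl}\,(\dot\gamma-\pounds_{\vec N}\gamma)_{kl}.$$

Here the linear differential operator $\mathcal D$ and the covector density $\mathcal A_i$ are concomitants of $\gamma$ alone.

By Weyl's theorem [14], invariant tensors of the special orthogonal group are built from $\gamma_{ij}$ and at most one $\varepsilon_{ijk}$. In three dimensions the curvature is determined by the Ricci tensor. So, up to commutators of derivatives, the only candidates for $\mathcal A_i$ are $\varepsilon_{ijk}R^{jl}R^k{}_l$ and $\varepsilon_{ijk}\nabla^j\nabla_lR^{kl}$. The first vanishes by symmetry, and the second by the contracted Bianchi identity. Hence $\mathcal A_i=0$.

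The Helmholtz condition now gives two facts. The terms containing $\partial_t\delta\gamma$ show that $\mathcal D$ is skew-adjoint. The terms relating $\delta\gamma$ to $\delta N^i$ show that $\mathcal D(\pounds_\xi\gamma)=0$ for all $\xi$. Consider the leading symbol of $\mathcal D$, as a bilinear form in symmetric tensors $h$ and $h'$.

If $\mathcal D$ has order three, its symbol is a combination of $|p|^2\varepsilon^{ijk}p_ih_{jl}h'_k{}^l$ and $\varepsilon^{ijk}p_i(hp)_j(h'p)_k$. Both are antisymmetric in $h$ and $h'$, whereas a skew-adjoint operator of odd order has a symmetric symbol. Order two is impossible, since no tensorial concomitant of $\gamma$ contains just one derivative. Finally, a symbol of degree at most one in $p$ which annihilates every $p_{(i}\xi_{j)}$ is zero. For degree one this is because a three-index tensor which is symmetric in one pair, and skew in another, vanishes.

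Thus $\mathcal D=0$, and so $A^{ab}=0$. The Helmholtz condition then makes $B$ independent of the metric and its derivatives. With $t=\varphi$, $B$ is a constant which must transform as a density under rescalings of the $x^i$. Hence $B=0$. ∎

To lower the order of $L$ we need a fact about linearized fields. Let $h_{ab}$ be a symmetric tensor field on $\mathbb R^4$, with linearized curvature $r_{abcd}$, and let $\psi$ be a scalar field. Call a constant coefficient polynomial in $r_{abcd}$, $\psi_{,ab}$ and their derivatives *flat*, and assign weights as before. The next lemma is a version of the invariant Poincaré lemma of linearized gravity (see [13], and also [10]). I include a proof which covers both fields.

**Lemma 3.2:** Let $\Lambda$ be flat, of degree $m$ in $h$, degree $n$ in $\psi$, and weight $w$. Suppose that its EL expressions with respect to $h$ and $\psi$ vanish. If $w\ge1$, then $\Lambda=\partial_a\Lambda^a$, where $\Lambda^a$ is flat of weight $w-1$. If $w=0$ and $2m+n>4$, then $\Lambda=0$.

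**Proof:** Let $W_h$, $W_\psi$ and $W_\xi$ be the spaces of linear differential expressions in $h$, in $\psi$, and in a covector field $\xi$. They are free modules over $\mathbb R[\partial_1,\dots,\partial_4]$. Give each derivative degree $1$, give $h$ and $\psi$ degree $0$, and give $\xi$ degree $-1$. Let $M_h$ and $M_\psi$ be the submodules generated by the $r_{abcd}$ and the $\psi_{,ab}$. There are exact sequences

$$0\to M_\psi\to W_\psi\to C_\psi\to0,\qquad 0\to M_h\to W_h\to W_\xi\to C_h\to0,\qquad\text{Eq.3.3}$$

where $W_h\to W_\xi$ is the substitution $h_{ab}=\xi_{(a,b)}$. Exactness at $W_h$ expresses the fact that $h$ is pure gauge when $r_{abcd}=0$. The space $C_\psi$ is spanned by $\psi$ and $\psi_{,a}$, and so lies in degrees $\le1$. The space $C_h$ is spanned by $\xi_a$ and $\xi_{[a,b]}$, and so lies in degrees $\le0$.

For a module $X$, let $H_i(X)$ be the homology of the Koszul complex $\bigwedge^i\mathbb R^4\otimes X$, with $\mathbb R^4$ in degree one. Thus $H_0(X)$ is $X$ modulo divergences, $H_i(X)=0$ for $i>4$, and $H_i(X)=0$ for $i>0$ when $X$ is free.

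Derivatives act on tensor products by the Leibniz rule. If $W$ is one of our free modules, integration by parts shows that $W\otimes X$ is free. It also shows that $H_0(W\otimes X)$ is a sum of copies of $X$, one for each generator of $W$.

Tensor Eq.3.3 with $X$, and take the long exact sequences. Put $c=1$ for $\psi$ and $c=2$ for $h$. We find

$$\ker\big(H_0(M\otimes X)\to H_0(W\otimes X)\big)\cong H_c(C\otimes X),\qquad H_i(M\otimes X)\cong H_{i+c}(C\otimes X)\quad(i\ge1).$$

Now consider the map

$$H_0(M_h^{\otimes m}\otimes M_\psi^{\otimes n})\to H_0(W_h^{\otimes m}\otimes W_\psi^{\otimes n}).$$

Once the first factor has been replaced by its $W$, replacing the others is injective on $H_0$, by the description just given. So, applying the isomorphisms to one factor after another, the kernel of this map is

$$H_{2m+n}(C_h^{\otimes m}\otimes C_\psi^{\otimes n}).\qquad\text{Eq.3.4}$$

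This space lies in degrees at most $(2m+n)+n=2(m+n)$. It is zero if $2m+n>4$.

By Euler's identity, $\Lambda$ is the divergence of a polynomial in $h$, $\psi$ and their derivatives. Its polarization therefore defines an element of Eq.3.4, of degree $2(m+n)+w$. Under either hypothesis this element vanishes, so $\Lambda$ is the divergence of a flat polynomial. A nonzero divergence of this kind has weight at least one. ∎

Let $L$ be a polynomial scalar density of weight at most $w$. In normal coordinates, and modulo terms of lower weight, the $\nabla^jR$ and $\nabla^{j+2}\varphi$ obey the same relations as the derivatives of $r_{abcd}$ and $\psi_{,ab}$. If we freeze the coefficients, the weight $w$ part $L_w$ thus becomes a flat polynomial. I shall need the following rule.

**(R)** $E(L)$ has weight at most $w+2$, and its weight $w+2$ part is the flat EL expression of $L_w$.

To see this, give $\nabla^i\delta u$ the weight $i-2$. The variation of $\nabla^jR$, or of $\nabla^{j+2}\varphi$, is its flat counterpart plus terms of lower weight. Varying a coefficient, differentiating a coefficient, and commuting two derivatives also produce only terms of lower weight. Integration by parts now gives (R).

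**Proposition 3.3:** Every third order theory is $E(L)$ for a polynomial scalar density $L$ of second order.

**Proof:** Take $L$ from Lemma 3.1, and let $w$ be its weight. Suppose that $w\ge1$. Since $E(L)$ has weight at most two, (R) shows that the flat EL expression of $L_w$ vanishes. Lemma 3.2 then gives $L_w=\partial_a\Lambda^a$, for each value of the frozen variables.

In each degree and weight, $\Lambda^a\mapsto\partial_a\Lambda^a$ is a $GL(4)$-equivariant map between finite-dimensional tensor spaces. By complete reducibility, it has an equivariant right inverse on its image. Applying this inverse to $L_w$ gives a polynomial vector density $\Lambda^a$ with smooth coefficients. The Lagrangian $L-\nabla_a\Lambda^a$ has weight at most $w-1$. Repeating the argument, we reach weight zero. ∎

**Section 4: Second Order Lagrangians with Third Order Field Equations**

Let $\theta^a$ be a coframe. Let $\Phi^a:=\varphi^a_b\theta^b$, and let $\Omega^{ab}$ be the curvature 2-forms. By a *4-form Lagrangian* I mean a sum of exterior products of $\theta^a$, $\Phi^a$ and $\Omega^{ab}$, of total degree four, contracted with tensorial concomitants of $g_{ab}$, $\varphi$ and $\varphi_a$.

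**Proposition 4.1:** A second order polynomial scalar density has third order field equations if and only if it is the sum of a 4-form Lagrangian and

$$Z^{abcd}\big(f_1R_{abcd}+f_2\,\varphi_{ac}\varphi_{bd}+\varphi_{ac}t_{bd}\big),\qquad\text{Eq.4.1}$$

where the scalars $f_1$, $f_2$ and the symmetric tensor $t_{bd}$ are concomitants of $g_{ab}$, $\varphi$ and $\varphi_a$.

**Proof:** The fourth order terms of $E(L)$ are $(\partial^2L/\partial u^\alpha_{,ij}\partial u^\beta_{,kl})\,u^\beta_{,ijkl}$. They vanish if and only if, for each covector $p$, the Hessian of $L$ vanishes on all pairs of variations of the form $\delta u^\alpha_{,ij}=p_ip_jw^\alpha$. These variations are spanned by

$$\delta\varphi_{ab}=p_ap_b\qquad\text{and}\qquad\delta R_{abcd}=\Pi_{ab}\Pi_{cd},\quad\Pi=p\wedge v,$$

where the covector $v$ is arbitrary.

Freeze the coefficients, and take the part of $L$ of degree $m$ in $R_{abcd}$ and $n$ in $\varphi_{ab}$. Polarize it, and evaluate it on tensors of the two kinds just displayed. (For the curvature this device is also used in [9] and [10].) Since such tensors span, no information is lost. We obtain a polynomial

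$$\Psi(\Pi_1,\dots,\Pi_m;p_1,\dots,p_n).$$

It is quadratic in each argument, symmetric in the decomposable 2-forms $\Pi_i$, and symmetric in the $p_j$. Regard each $\Pi_i$ as a plane and each $p_j$ as a line. Our condition becomes:

**(I)** $\Psi$ vanishes whenever two of its arguments have a line in common.

This condition does not involve the metric, and we may solve it over $\mathbb C$. Write $\langle\Pi,\Pi'\rangle$ for the component of $\Pi\wedge\Pi'$.

A 4-form Lagrangian gives a sum of terms, each of which is a component of $\Pi_1\wedge\dots\wedge\Pi_m\wedge p_1\wedge\dots\wedge p_n$ times a multilinear function. Up to constants, the three terms of Eq.4.1 give

$$\begin{gathered}
\langle\Pi_1,\Pi_2\rangle\langle\Pi_1,\Pi_3\rangle\langle\Pi_2,\Pi_3\rangle,\qquad
\langle\Pi_1,\Pi_2\rangle\langle\Pi_1,p_1\wedge p_2\rangle\langle\Pi_2,p_1\wedge p_2\rangle,\\
\langle\Pi_1,\Pi_2\rangle\;t\big({*}(\Pi_1\wedge p_1),{*}(\Pi_2\wedge p_1)\big).
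\end{gathered}\qquad\text{Eq.4.2}$$

All of these satisfy (I), which proves sufficiency. For necessity I make two observations.

First, let $\beta(x,x;y,y)$ be a symmetric biquadratic form which vanishes for $y=x$. Polarization gives $\beta(x,x;x,y)=0$, so the form is unchanged by $y\to y+sx$. Hence $\Psi$ is unchanged by unimodular transformations of the $p_j$. By the first fundamental theorem for the unimodular group [14], it is a quadratic form in $X:=p_1\wedge\dots\wedge p_n$. It vanishes whenever the span of the $p_j$ meets one of the planes $\Pi_i$.

Second, write $\Pi_i=q_i\wedge v_i$. Then $\langle\Pi_i,\Pi_j\rangle$ is a $4\times4$ determinant, which is an irreducible polynomial. By (I) it divides $\Psi$. So $\Psi$ is divisible by the product of all these brackets. The quotient is again a polynomial in the $\Pi_i$, by unimodular invariance.

We can now go through the cases.

(a) Let $m=0$. Every quadratic form in $X$ comes from a 4-form.

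(b) Let $m\ge1$ and $n\ge3$. The span of independent $p_j$ always meets $\Pi_1$, so $\Psi=0$.

(c) Let $m\ge1$, and $n=0$ or $n=2$. When $n=2$, regard $X$ as one more plane. If there are $\ell$ planes in all, the product of the brackets has degree $\ell-1$ in each. So $\ell\le3$. For $\ell=3$ we get multiples of the first two expressions in Eq.4.2. For $\ell=2$ we get a bracket times a bilinear function, which comes from a 4-form. For $\ell=1$ we get a linear function of the curvature, which also comes from a 4-form.

(d) Let $m=n=1$. The polynomials in $(\Pi_1,p_1)$ which vanish when $p_1$ lies in $\Pi_1$ are generated, modulo the Plücker relation, by the components of $\Pi_1\wedge p_1$ ([15], Section 9.1). So $\Psi$ comes from a 4-form.

(e) Let $m\ge2$ and $n=1$. Divide $\Psi$ by the brackets. The quotient has degree $3-m$ in each plane, and still vanishes when $p_1$ lies in one of them. It is therefore zero unless $m=2$. In that case it is a symmetric bilinear form on $\bigwedge^2(\mathbb C^4/p_1)$, depending quadratically on $p_1$. Such forms are the sections of a homogeneous vector bundle on projective space, whose fiber is an irreducible representation of the stabilizer. By the Borel-Weil theorem [16], the space of sections of such a bundle is an irreducible $GL(4)$-module or zero. The last expression in Eq.4.2 supplies a nonzero submodule, and hence supplies every solution.

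In each case the map from coefficient tensors to polynomials is linear and equivariant. Choosing an equivariant right inverse, as in Proposition 3.3, makes the coefficients smooth tensorial concomitants. ∎

For $\rho\ne0$ we must have $t_{bd}=f_3g_{bd}+f_4\varphi_b\varphi_d$. So Eq.4.1 is the second line of Eq.1.3.

So far the condition $\rho\ne0$ has been needed only for this last step and for Lemma 3.1. Suppose instead that a third order theory is smooth for all values of $\varphi_a$, including null and zero ones. Then Eq.3.1, with $\varphi_s=\varphi_0+s(\varphi-\varphi_0)$ for a constant $\varphi_0$, reduces Lemma 3.1 to the case of a pure metric theory. A tensorial, locally variational metric equation is divergence-free ([17], Theorem 4.3). By Theorem B of [9], a third order one is therefore generated by $g^{1/2}$, $g^{1/2}R$ and Lovelock's cubic. Consequently, *a third order theory which is smooth for all $\varphi_a$ has a Lagrangian of the form given in Proposition 4.1 which is also smooth for all $\varphi_a$.*

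**Section 5: Removing the Divergences**

It remains to find the 4-form Lagrangians modulo divergences. With $N$ and $\nu$ as in Eq.3.2, choose an oriented orthonormal coframe with $\theta^0=N\,d\varphi$. I shall write the formulas for positive definite $\gamma$. This loses nothing, since our assertions amount to polynomial identities among frame components. Multiplying some spatial frame vectors by $\sqrt{-1}$ transfers these identities between signatures, and changes each Lagrangian only by a nonzero constant factor.

Let $\Gamma^a{}_b$ be the connection forms, and put $\kappa^i:=\Gamma^i{}_0$. From now on $D$ is the exterior covariant derivative defined by $\Gamma^i{}_j$. Denote its curvature by $F_{ij}=\varepsilon_{ijk}F^k$, and put $U^i:=D\kappa^i$. For vector-valued forms I write

$$x\cdot y:=x_i\wedge y^i,\qquad[xyz]:=\varepsilon_{ijk}\,x^i\wedge y^j\wedge z^k.$$

The structure equations, together with $\varphi^0=\nu/N$ and $\varphi^i=0$, give

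$$\begin{gathered}
d\theta^0=\nu\,\kappa\cdot\theta=dN\wedge d\varphi,\qquad D\theta^i=\theta^0\wedge\kappa^i,\\
\Omega^i{}_0=U^i,\qquad\Omega_{ij}=F_{ij}-\nu\,\kappa_i\wedge\kappa_j,\qquad\Phi^0=-\nu N^{-2}dN,\qquad\Phi^i=\nu N^{-1}\kappa^i.
\end{gathered}\qquad\text{Eq.5.1}$$

Differentiating the first line yields

$$U\cdot\theta=0,\qquad F^i{}_j\wedge\theta^j=dN\wedge d\varphi\wedge\kappa^i-\theta^0\wedge U^i.\qquad\text{Eq.5.2}$$

Consequently $[F\theta\theta]=0$, and $[F\kappa\theta]$ is a multiple of $d\varphi\wedge U\cdot\kappa$.

The coefficients of a 4-form Lagrangian are invariant under the rotations which fix $\varphi_a$. By Weyl's theorem, the Lagrangian is therefore built from $d\varphi$, $dN$, and the dot and triple products of $\theta$, $\kappa$, $U$ and $F$. Its coefficients are functions of $\varphi$ and $N$.

By Eqs.5.1 and 5.2, the only such 2-form is $dN\wedge d\varphi$. The 3-forms are

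$$\begin{gathered}
\omega_1:=[\theta\theta\theta],\quad\omega_2:=[\kappa\theta\theta],\quad\omega_3:=[\kappa\kappa\theta],\quad\omega_4:=[\kappa\kappa\kappa],\\
\omega_5:=F\cdot\theta,\quad\omega_6:=F\cdot\kappa,\quad\omega_7:=U\cdot\kappa.
\end{gathered}\qquad\text{Eq.5.3}$$

The 4-forms are spanned by the $d\varphi\wedge\omega_j$, the $dN\wedge\omega_j$, and

$$[U\theta\theta],\quad[U\kappa\theta],\quad[U\kappa\kappa],\quad U\cdot F,\quad U\cdot U,\quad[F\kappa\kappa],\quad F\cdot F.\qquad\text{Eq.5.4}$$

Using $DF=0$ and $DU^i=F^i{}_j\wedge\kappa^j$, we find

$$\begin{aligned}
d\omega_1&=3\theta^0\wedge\omega_2, & d\omega_2&=[U\theta\theta]+2\theta^0\wedge\omega_3,\\
d\omega_3&=2[U\kappa\theta]+\theta^0\wedge\omega_4, & d\omega_4&=3[U\kappa\kappa],\\
d\omega_5&=\theta^0\wedge\omega_6, & d\omega_6&=U\cdot F,\\
d\omega_7&=U\cdot U-[F\kappa\kappa].
\end{aligned}\qquad\text{Eq.5.5}$$

For any function $f(\varphi,N)$, the forms $f\,d\omega_j$ and $-df\wedge\omega_j$ differ by a divergence. The cases $j=2,3,4,6,7$ eliminate the first five forms in Eq.5.4. The cases $j=1,5$ then eliminate $d\varphi\wedge\omega_2$ and $d\varphi\wedge\omega_6$. Every 4-form Lagrangian is thus equivalent to

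$$\sum_{j=1}^7\alpha_j\,dN\wedge\omega_j+\sum_{j=1,3,4,5,7}\beta_j\,d\varphi\wedge\omega_j+\mu_1[F\kappa\kappa]+\mu_2\,F\cdot F.\qquad\text{Eq.5.6}$$

To return to tensor notation we use Eq.5.1. Up to nonzero constants and powers of $N$, the densities $V_1,\dots,V_7$ correspond to

$$\omega_1,\quad\omega_2,\quad\omega_3,\quad\omega_4,\quad\omega_5-\tfrac\nu2\omega_3,\quad\omega_6-\tfrac\nu2\omega_4,\quad\omega_7.$$

Likewise $Q$ corresponds to $[F\kappa\kappa]+cN^{-1}dN\wedge\omega_7$, for a constant $c$. The density $P$ corresponds to a constant multiple of

$$-\tfrac12\,\Omega^a{}_b\wedge\Omega^b{}_a=F\cdot F+\nu\,d\omega_7.$$

Modulo divergences, the first line of Eq.1.3 and Eq.5.6 are therefore related by an invertible triangular change of coefficients. Under this change, a constant $c_1$ corresponds to a constant $\mu_2$. Together with Propositions 3.3 and 4.1, this proves all of the Theorem except uniqueness. Since $E(P)=0$, uniqueness amounts to the following statement.

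**Proposition 5.1:** If the Lagrangian in Eq.1.3 has $E(L)=0$, then $c_1$ is constant and all the other coefficients vanish.

**Proof:** By (R), the flat EL expression of each homogeneous part of $L$ vanishes. The terms containing the $f_i$ have $(m,n)=(3,0)$, $(2,2)$ and $(2,1)$, so $2m+n>4$. Lemma 3.2 and Eq.4.2 then give $f_1=f_2=f_3=f_4=0$. We may now take $L$ in the form of Eq.5.6.

Evaluate $L$ on $I\times S^3$, with $\varphi=t$, $N=N(t)$, $N^i=0$, and a left invariant metric $\gamma(t)$. Since $S^3$ is compact, we obtain a mechanical Lagrangian whose EL equations vanish identically.

Let $K:=\gamma^{-1}\dot\gamma/2N$, so that $\kappa^i=K^i{}_j\theta^j$. Let $s_1,s_2,s_3$ be the elementary symmetric functions of $K$. Define $(\operatorname{curl}K)_{il}:=\varepsilon_{lmn}\nabla^mK^n{}_i$, and let $R_\gamma$ and $G_\gamma$ be the scalar curvature and Einstein tensor of $\gamma$. Up to nonzero constants, the forms $d\varphi\wedge\omega_j$ reduce to $\gamma^{1/2}$ times

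$$1,\quad s_1,\quad s_2,\quad s_3,\quad R_\gamma,\quad G_\gamma\cdot K,\quad K\cdot\operatorname{curl}K.$$

The forms $dN\wedge\omega_j$ reduce to $\dot N$ times these expressions. By Eq.5.2, the $dt$ part of $F$ is a multiple of $N\operatorname{curl}K$. Hence $[F\kappa\kappa]$ reduces to a multiple of $\gamma^{1/2}N\operatorname{curl}K\cdot\operatorname{cof}K$, where $\operatorname{cof}$ denotes the cofactor matrix. Finally, $F\cdot F$ reduces to a multiple of $d\,CS(\gamma)/dt$, where $CS$ is the Chern-Simons functional.

The reduced Lagrangian is of first order. As its EL equations vanish, it must be affine in the velocities $\dot N$ and $K$, and it must define a closed 1-form in the variables $(t,N,\gamma)$. Under $\gamma\to\lambda^2\gamma$ its terms scale as $\lambda^3$, $\lambda^2$, $\lambda$ or $1$. Each of these four groups satisfies the conditions separately.

In the $\lambda^3$ group, the polynomials $s_2$, $s_3$, $\dot Ns_1$, $\dot Ns_2$, $\dot Ns_3$ are linearly independent, and have degree at least two. So $\beta_3=\beta_4=\alpha_2=\alpha_3=\alpha_4=0$. The 1-form $\gamma^{1/2}(\beta_1dt+\alpha_1dN)$ must be closed. Since $\alpha_1$ and $\beta_1$ do not depend on $\gamma$, both vanish.

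In the $\lambda$ group, the quadratic term $\dot N\,G_\gamma\cdot K$ gives $\alpha_6=0$. Closedness of $\gamma^{1/2}R_\gamma(\beta_5dt+\alpha_5dN)$ then gives $\alpha_5=\beta_5=0$.

For the $\lambda^2$ group, take $\gamma$ to be round. A left invariant orthonormal frame then satisfies $\nabla_{e_m}e_n=r\,\varepsilon_{mnl}e_l$, with $r\ne0$. For trace-free $K$ this gives $\operatorname{curl}K=-3rK$, and so

$$K\cdot\operatorname{curl}K=-3r\operatorname{tr}K^2,\qquad\operatorname{curl}K\cdot\operatorname{cof}K=-9r\det K.$$

The three terms of this group are therefore linearly independent, and have degree at least two. Hence $\beta_7=\alpha_7=\mu_1=0$.

We are left with $d\mu_2\wedge d\,CS=0$. The gradient of $CS$ is a multiple of the Cotton tensor, which does not vanish for a non-round Berger sphere. So $\mu_2$ is constant. ∎

This completes the proof of the Theorem.

**Section 6: Horndeski's Lagrangians, and Conformal Invariance**

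**Proof of Corollary 1.1:** The first assertion is Proposition 2.1. By (R), the part of $E(L)$ which is quadratic in the third derivatives is the flat EL expression of $L$. For a 4-form Lagrangian this vanishes, because the linearized forms $\theta^a$, $\Phi^a$ and $\Omega^{ab}$ are exact. For the second line of Eq.1.3, Lemma 3.2 shows that it vanishes only when all the $f_i$ do.

The classes in [1] and [4] are all 4-form Lagrangians. So it remains to obtain each term of Eq.5.6 from them. I use the names given in [4]. At each step I work modulo divergences and the terms already obtained.

1. The classes $g^{1/2}f$ and $g^{1/2}f\,\Box\varphi$ of [1] give $\beta_1$ and $\alpha_1$. For the latter, the coefficient is a nonzero multiple of $f_\rho$, which is arbitrary.

2. The classes ${}^{BH}L_4$ and ${}^{BH}L_5$ are multiples of $V_3^a\varphi_a$ and $V_4^a\varphi_a$. They give $\beta_3$ and $\beta_4$.

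3. By Eq.5.1, the classes $L_{4R}$, $L_{5R}$ and $L_{GBD2}$ now give $\alpha_2$, $\alpha_3$ and $\alpha_4$.

4. Subtracting $L_{4R}$ and $L_{5R}$ terms from the other two classes of [1] leaves $g^{1/2}fR$ and $g^{1/2}fG^{ab}\varphi_{ab}$. The first is a combination of $d\varphi\wedge\omega_5$, $d\varphi\wedge\omega_3$ and $[U\theta\theta]$. By Eq.5.5 it gives $\beta_5$. The second is a multiple of $f\,\nabla_aV_5^a$, and gives $\alpha_5$.

5. The Gauss-Bonnet form is a constant multiple of $d(\omega_6-\tfrac\nu6\omega_4)$. So $L_{GB}$ gives $\alpha_6$.

6. The classes $L_{PD}$ and II are multiples of $V_7^a\varphi_a$ and $Q$. The class I consists of the forms $f\,U\cdot U$. By Eq.5.5, modulo $L_{PD}$ and II, such a form equals $-(f_N+cf/N)\,dN\wedge\omega_7$. This coefficient is arbitrary, since we can solve a linear differential equation in $N$. We thus obtain $\beta_7$, $\alpha_7$ and $\mu_1$. Lastly, $L_P$ gives $\mu_2$.

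The class $L_{GBD1}$ was never used. ∎

**Proof of Corollary 1.2:** The Lagrangians in Eq.1.4 are conformally invariant [4], and are of the form given in Eq.1.3. Conversely, let $L$ be as in Eq.1.3, and suppose that $g_{ab}A^{ab}=0$.

*Step 1: $f_1=f_2=f_4=0$.* By (R), the weight two part of the trace is obtained from Eq.4.2 as follows. Put $\Pi_1=q\wedge v$, and contract the two factors $v$ with the metric. Then set $q$ equal to minus the sum of the derivative covectors of the other arguments. Different bidegrees must vanish separately.

Up to nonzero constants, the $f_1$ and $f_2$ terms give

$$\langle\Pi_2,Y\rangle\,(q\wedge\Pi_2)\cdot(q\wedge Y),$$

with $Y=\Pi_3$ and $Y=p_1\wedge p_2$ respectively. When $\Pi_2$ and $Y$ are complementary, both 3-forms are generically nonzero, and so is their inner product. Hence $f_1=f_2=0$.

The last expression in Eq.4.2 gives

$$t\big({*}(q\wedge y\wedge p_1),\,y'\big),\qquad y:={*}(q\wedge\Pi_2),\quad y':={*}(\Pi_2\wedge p_1).\qquad\text{Eq.6.1}$$

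Our choice of $q$ makes $y=-y'$. Eq.6.1 then vanishes for $t_{ab}=g_{ab}$, but not for $t_{ab}=\varphi_a\varphi_b$. So $f_4=0$.

*Step 2: $f_3=0$.* For $t=g$ and unrestricted $q$, Eq.6.1 is a nonzero multiple of $\langle\Pi_2,p_1\wedge q\rangle\,\Pi_2\cdot(p_1\wedge q)$, which is the polarization of $Q$. So under $\delta g=2\sigma g$, the terms of $\delta L$ containing $f_3$ and second derivatives of $\sigma$ are a nonzero multiple of

$$f_3\,\varepsilon^{abcd}\varphi^p_a\,\sigma^q_b\,R_{pqcd}.$$

Integrate by parts twice, and use the Ricci and Bianchi identities. The only term containing third derivatives of $\varphi$ which the $f_3$ Lagrangian contributes to the trace is then a nonzero multiple of

$$(f_3)_\rho\,\varepsilon^{abcd}\varphi^p_a\,\varphi^e\varphi_{eb}{}^q\,R_{pqcd}.$$

Count $\nabla^j\varphi$ as $j-1$ derivatives, and $\nabla^jR$ as $j+2$. This term has five derivatives, whereas a 4-form Lagrangian contributes at most four. Hence $(f_3)_\rho=0$.

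On the other hand, the theory is invariant under constant rescalings of $g$. Under $g\to\lambda^2g$, the density $Z^{abcd}\varphi_{ac}g_{bd}$ scales as $\lambda^{-2}$. Uniqueness in the Theorem therefore gives $\rho(f_3)_\rho+f_3=0$. So $f_3=0$.

*Step 3: the 4-form terms.* Apply Eq.3.1 to $g_s:=(\rho/\rho_s)g$, with $\rho_s$ as in Lemma 3.1. Since $A^{ab}$ is trace-free, the theory is also generated by $L[\hat g]$, where $\hat g:=(\rho/\rho_0)g$.

The value of $\rho$ for $\hat g$ is constant. So the $a_j$ terms disappear, and the other coefficients become functions of $\varphi$ alone. The $b_1$, $c_1$ and $b_7$ terms give Eq.1.4, and we subtract them.

To describe what remains, let $\mathcal B$ be the magnetic part of the Weyl tensor. By the Codazzi equation, it is a multiple of the symmetric part of $\operatorname{curl}K$. Put $\hat K:=K-(e_0\log N)\mathbf 1$, where $e_0$ is the unit normal. This is proportional to the extrinsic curvature for $\hat g$. After one spatial integration by parts, the remaining Lagrangian is a combination of

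$$s_2(\hat K),\qquad s_3(\hat K),\qquad R_\gamma+2|\nabla^\gamma\log N|^2,\qquad\mathcal B\cdot\operatorname{cof}\hat K.\qquad\text{Eq.6.2}$$

By the Gauss equation, this Lagrangian is of second order. Its field equations are of third order. As in Section 4, it must therefore be affine in $s$ under $\varphi_{ab}\to\varphi_{ab}+sp_ap_b$.

Under this change, $\hat K$ moves along $\Delta_{ij}=p_ip_j\pm p_0^2\gamma_{ij}$, and $\nabla^\gamma_i\log N$ moves along $p_0p_i$. The quantities $R_\gamma$ and $\mathcal B$ are affine in $s$. Up to nonzero factors, the coefficients of $s^2$ in Eq.6.2 are

$$3p_0^4\pm2p_0^2|\vec p\,|^2,\qquad\hat K\cdot\operatorname{cof}\Delta,\qquad p_0^2|\vec p\,|^2,\qquad p_0^2\,\mathcal B^{ij}p_ip_j.$$

These are linearly independent functions of $p$, $\hat K$ and $\mathcal B$. So the remaining Lagrangian vanishes. ∎

**Section 7: Summary and Concluding Remarks**

We have seen that every third order scalar-tensor theory in a 4-space can be derived from a second order scalar density. When $\rho\ne0$, this Lagrangian can be put in the form of Eq.1.3, in a way which is unique up to a constant multiple of $P$. The four functions of the second order theory [1] are thus replaced by eighteen.

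Fourteen of these functions describe equations which are linear in the third derivatives, and Horndeski's Lagrangians in [1] and [4] produce all of them. The other four multiply the tensor density $Z^{abcd}$. They are responsible for all terms quadratic in the third derivatives, and none of them occurs in a conformally invariant theory.

The reduction in Section 5 uses only algebra and differentiation. It therefore gives a practical test of whether two second order Lagrangians with third order equations define the same theory: one brings both to the form of Eq.1.3 and compares coefficients.

Three matters are not settled here.

First, the reduction to Eq.1.3 involves division by $\rho$. A theory which is regular at $\rho=0$ has a regular Lagrangian of the form in Proposition 4.1, but its eighteen coefficients may be singular there. I have not worked out the conditions on them which express regularity.

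Second, Horndeski [4] proposed to attack the problem by constructing all third order tensors $A^{ab}$ whose divergence is $\varphi^a$ times a third order scalar density. I used the Helmholtz condition instead. This classifies the EL equations, but it does not decide whether his divergence condition also admits non-variational solutions.

Third, nothing here implies that these theories are free of ghosts. Indeed, the analysis in [8] indicates that Lovelock's cubic carries unstable extra modes. The Theorem does reduce the search for healthy third order theories to a study of the single Lagrangian in Eq.1.3.
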